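\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{range}

\begin{document}

\title{A short proof that Weak Vop\v{e}nka's Principle is equivalent to Ord is Woodin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson proved that the Weak and Semi-Weak Vop\v{e}nka Principles are each equivalent to the statement that Ord is Woodin. We give a simpler proof, which needs no extender axioms and no term model. Our structures consist of the functions $V_\beta\to V_\beta$ that do not raise rank. A homomorphism into such a structure embeds $V_\beta$ in an ordinary ultrapower of the universe, and the Skolem hull of the image collapses to a transitive model containing $V_\beta$.
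\end{abstract}

\maketitle

\section{Introduction}

Our base theory is GB $+$ AC, that is, G\"odel--Bernays class theory with choice assumed for sets only. In particular, everything below applies to definable classes in ZFC. As usual, the elementarity of a class embedding is verified one formula at a time.

By a \emph{graph} we mean a set equipped with one binary relation. A \emph{homomorphism} of graphs, or of other relational structures, is a map sending related tuples to related tuples. One form of Vop\v{e}nka's Principle (VP) denies that there is a full embedding of $\Ord$ into the category of graphs. Ad\'amek, Rosick\'y, and Trnkov\'a reversed the arrows in this statement, and Ad\'amek and Rosick\'y later considered a version without uniqueness.

\begin{defn}[\cite{ART}]
\emph{Weak Vop\v{e}nka's Principle} (WVP) holds if there is no sequence of graphs $\langle G_\xi:\xi\in\Ord\rangle$ for which the number of homomorphisms $G_\xi\to G_\eta$ is one when $\xi\ge\eta$ and zero when $\xi<\eta$.
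\end{defn}

\begin{defn}[\cite{AR}]
\emph{Semi-Weak Vop\v{e}nka's Principle} (SWVP) holds if there is no sequence of graphs $\langle G_\xi:\xi\in\Ord\rangle$ for which a homomorphism $G_\xi\to G_\eta$ exists exactly when $\xi\ge\eta$.
\end{defn}

Both principles follow from VP \cite{ART,AR}. Wilson showed in \cite{Wil20} that they are equivalent to each other and weaker than VP, and he found their exact strength in \cite{Wil22}. Bagaria and Wilson \cite{BW} refined that result according to the complexity of the classes involved. Model-theoretic characterizations appear in Boney and Osinski \cite{BO} and in Osinski and Wilson \cite{OW}.

We take the large cardinal notions in the form used in \cite{Wil22}.

\begin{defn}\label{defn:strong}
Given a class $C$ and an ordinal $\beta$, a cardinal $\kappa$ is \emph{$\beta$-$C$-strong} if some elementary embedding $j:V\to M$, with $M$ a transitive class, satisfies
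\[\crit(j)=\kappa,\qquad V_\beta\subset M,\qquad j(C\cap V_\beta)\cap V_\beta=C\cap V_\beta.\]
It is \emph{$C$-strong} if this is so for all $\beta$. The statement that every class $C$ has a $C$-strong cardinal is called \emph{Ord is Woodin}.
\end{defn}

Write $j(C)=\bigcup_{\alpha\in\Ord}j(C\cap V_\alpha)$. Since $j(C)\cap j(V_\alpha)=j(C\cap V_\alpha)$, we have
\begin{equation}\label{eq:jC}
j(C)\cap V_\beta=j(C\cap V_\alpha)\cap V_\beta\quad\text{whenever }V_\beta\subset j(V_\alpha).
\end{equation}
If $V_\beta\subset M$, this applies with $\alpha=\beta$, so the last condition on $j$ can be written $j(C)\cap V_\beta=C\cap V_\beta$. Hence a witness for $\beta$ is also a witness for every smaller ordinal. Recall too that a critical point is always a cardinal, and that an embedding fixing all ordinals below $\beta$ fixes all elements of $V_\beta$.

Our purpose is to give a simpler proof of the following theorem.

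\begin{thm}[Wilson \cite{Wil22}; GB $+$ AC]\label{thm:main}
These three statements are equivalent:
\begin{enumerate}
\item\label{item:Woodin} Ord is Woodin.
\item\label{item:SWVP} SWVP.
\item\label{item:WVP} WVP.
\end{enumerate}
\end{thm}

A counterexample to WVP is a counterexample to SWVP, so \eqref{item:SWVP} implies \eqref{item:WVP}. For the first implication we keep Wilson's short argument.

\begin{proof}[Proof of \eqref{item:Woodin} $\implies$ \eqref{item:SWVP}]
Let $G=\langle G_\xi:\xi\in\Ord\rangle$ be a sequence of graphs with a homomorphism $G_\xi\to G_\eta$ whenever $\xi\ge\eta$, and let $\kappa$ be $G$-strong. Choose $\beta$ so large that the function $g=G\cap V_\beta$ is defined at $\kappa$ and $\kappa+1$, and let $j:V\to M$ witness that $\kappa$ is $\beta$-$G$-strong. Then $g\subset j(g)$, so $j(g)(\kappa+1)=G_{\kappa+1}$. By elementarity, $j(g)$ also has homomorphisms from later terms to earlier ones, in $M$ and hence in $V$. As $j(\kappa)\ge\kappa+1$, we obtain homomorphisms
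\[G_\kappa\xrightarrow{\ j\ }j(G_\kappa)=j(g)(j(\kappa))\longrightarrow j(g)(\kappa+1)=G_{\kappa+1}.\]
Thus $G$ is not a counterexample to SWVP.
\end{proof}

The substantial implication, from \eqref{item:WVP} to \eqref{item:Woodin}, is proved in Section \ref{section:WVP}, apart from one lemma that occupies Section \ref{section:lemma}. As in \cite{Wil22}, we pass from relational structures to graphs by a theorem of Hedrl\'{\i}n and Pultr \cite{HP}: \emph{for each countable signature of finitary relation symbols, there is a functor from the structures of that signature to graphs which is bijective on every set of homomorphisms.} So a counterexample to WVP may be built from such structures. The other tools we use are \L o\'s's theorem for ordinary ultrapowers, the Tarski--Vaught test, and the Mostowski collapse.

Wilson's structures are power set algebras with extra operations and relations that express the coherence, normality, and countable completeness of an extender. From a homomorphism he builds a term model, proves a \L o\'s theorem for it, and checks that it is set-like and well-founded and contains the required sets. The argument of Bagaria and Wilson also goes through an extender, obtained from a homomorphism defined on a product.

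We use \emph{functions} in place of subsets, and ask only that homomorphisms preserve universal sentences. This places $V_\beta$ inside one ordinary ultrapower, where \L o\'s's theorem and set-likeness are already available. Normality is replaced by the observation that a function which picks an element of a given set does not raise rank (Claim \ref{claim:end}). Well-foundedness then follows with no further condition on the homomorphism.

Several ingredients are borrowed. The plan of Section \ref{section:WVP}, with restrictions as backward maps and closure points as indices, is from \cite{Wil22}. Structures with one relation for each formula of low complexity are used in \cite{BW}. Claim \ref{claim:embed} is the classical method of embedding a structure in an ultrapower through its diagram; see Frayne, Morel, and Scott \cite{FMS}. Representing an elementary extension inside an ultrapower goes back to Keisler \cite{Kei}. Our hull is isomorphic to an extender ultrapower, and the arguments for Claims \ref{claim:hull} and \ref{claim:wf} adapt familiar ones from that setting \cite[Section 26]{Kan}, although no result about extenders is used. The contribution here is the choice of structures that allows these ingredients to finish the proof.

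\section{WVP implies Ord is Woodin}\label{section:WVP}

Fix a class $C$. From now on $\alpha$ and $\beta$ denote limit ordinals of uncountable cofinality, so $V_\alpha$ and $V_\beta$ are closed under ordered pairs and $\omega$-sequences. Let $L$ be the language of the structures
\[\mathcal V_\beta=\big\langle V_\beta;\ \in,\ C\cap V_\beta,\ \langle\cdot,\cdot\rangle\big\rangle,\]
where the ordered pair is a binary operation. A sentence is \emph{universal} if it is the universal closure of a quantifier-free formula (in which equality may occur).

\begin{defn}
The structure $\mathscr F_\beta$ has as its underlying set
\[F_\beta=\{f:V_\beta\to V_\beta\ :\ \rank(f(x))\le\rank(x)\text{ for all }x\in V_\beta\}.\]
For each $n\ge1$ and each universal sentence $\sigma$ in the expansion of $L$ by $n$ unary function symbols, it has the $n$-ary relation
\[R_{n,\sigma}(f_1,\dots,f_n)\iff\langle\mathcal V_\beta,f_1,\dots,f_n\rangle\models\sigma.\]
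\end{defn}

The signature of $\mathscr F_\beta$ is countable and does not depend on $\beta$.

\begin{lem}\label{lem:restriction}
If $\alpha\ge\beta$, then $f\mapsto f\restriction V_\beta$ is a homomorphism $\mathscr F_\alpha\to\mathscr F_\beta$.
\end{lem}
\begin{proof}
Each $f\in F_\alpha$ maps $V_\beta$ into itself, and universal sentences pass to substructures.
\end{proof}

The next lemma, proved in Section \ref{section:lemma}, describes an arbitrary homomorphism.

\begin{lem}\label{lem:main}
For every homomorphism $h:\mathscr F_\alpha\to\mathscr F_\beta$ there is an elementary embedding $j:V\to M$, with $M$ a transitive class, such that
\begin{enumerate}
\item\label{item:subset} $V_\beta\subset j(V_\alpha)$,
\item\label{item:C} $j(C\cap V_\alpha)\cap V_\beta=C\cap V_\beta$, and
\item\label{item:h} $h(f)=j(f)\restriction V_\beta$ for all $f\in F_\alpha$.
\end{enumerate}
\end{lem}

Suppose now that no cardinal is $C$-strong; we will refute WVP. For each ordinal $\kappa$, let $b(\kappa)$ be the least ordinal $\gamma$ such that $\kappa$ is not $\gamma$-$C$-strong.\footnote{This appears to quantify over classes. However, the embeddings constructed in Section \ref{section:lemma} are defined by a single formula from set parameters $\alpha,\beta,W$, and we apply the definition of $b$ to no others. We may therefore count only those embeddings as witnesses when defining $b$, and then $b$ exists by the comprehension scheme of GB.} The closure points of $b$ form a closed unbounded class, so those of uncountable cofinality form a proper class $S$. If $\kappa<\beta\in S$, then $b(\kappa)<\beta$, so $\kappa$ is not $\beta$-$C$-strong.

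\begin{claim}\label{claim:rigid}
If $\alpha,\beta\in S$ and $h:\mathscr F_\alpha\to\mathscr F_\beta$ is a homomorphism, then $\alpha\ge\beta$ and $h$ is the restriction map.
\end{claim}
\begin{proof}
Take $j:V\to M$ from Lemma \ref{lem:main}. Then $V_\beta\subset M$, and $j(C)\cap V_\beta=C\cap V_\beta$ by \eqref{eq:jC}. A critical point below $\beta$ would thus be $\beta$-$C$-strong, contrary to $\beta\in S$. So $j$ fixes every element of $V_\beta$.

For $y\in V_\beta$ we now have $j(y)=y\in j(V_\alpha)$, whence $y\in V_\alpha$. This shows $\alpha\ge\beta$. Moreover, if $f\in F_\alpha$, then $f(y)\in V_\beta$, and so
\[h(f)(y)=j(f)(y)=j(f)(j(y))=j(f(y))=f(y).\qedhere\]
\end{proof}

By Lemma \ref{lem:restriction} and Claim \ref{claim:rigid}, for $\alpha,\beta\in S$ there is exactly one homomorphism $\mathscr F_\alpha\to\mathscr F_\beta$ if $\alpha\ge\beta$, and none otherwise. Enumerating $S$ in increasing order and applying the Hedrl\'{\i}n--Pultr functor gives a counterexample to WVP. This proves Theorem \ref{thm:main}, given Lemma \ref{lem:main}.

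\section{Proof of Lemma \ref{lem:main}}\label{section:lemma}

Let $h:\mathscr F_\alpha\to\mathscr F_\beta$ be a homomorphism. Add to $L$ a unary function symbol for each $f\in F_\alpha$, and consider the structures
\[\mathcal X=\langle\mathcal V_\alpha,f\rangle_{f\in F_\alpha}\qquad\text{and}\qquad\mathcal Y=\langle\mathcal V_\beta,h(f)\rangle_{f\in F_\alpha}.\]
A sentence contains only finitely many of the new symbols. Since $h$ preserves the relations $R_{n,\sigma}$, \emph{every universal sentence true in $\mathcal X$ is true in $\mathcal Y$.} We need nothing else about $h$.

\begin{claim}\label{claim:embed}
There is an embedding $e$ of $\mathcal Y$ into an ultrapower $\mathcal X^I/W$.
\end{claim}
\begin{proof}
Use the elements of $V_\beta$ as variables, and let $I$ be the set of all assignments $s:V_\beta\to V_\alpha$. Let $D$ be the set of quantifier-free formulas true in $\mathcal Y$ under the identity assignment. For $\varphi\in D$, the set $I_\varphi=\{s\in I:\mathcal X\models\varphi[s]\}$ is nonempty, since otherwise the universal closure of $\neg\varphi$ would be true in $\mathcal X$ and false in $\mathcal Y$. As $I_\varphi\cap I_\psi=I_{\varphi\wedge\psi}$, some ultrafilter $W$ on $I$ contains all these sets. Put $e(y)=[s\mapsto s(y)]_W$. By \L o\'s's theorem, every formula in $D$ is true in $\mathcal X^I/W$ under the assignment $e$, so $e$ is an embedding.
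\end{proof}

Let $\langle N;E\rangle$ be the ultrapower of $\langle V;\in\rangle$ by $W$, formed with Scott's trick, and let $i:V\to N$ be the canonical elementary embedding. The relation $E$ may be ill-founded. As in any ultrapower it is set-like, because each predecessor of $[k]_W$ is represented by a function into $\bigcup\ran(k)\cup\{\emptyset\}$.

Identify the elements of $\mathcal X^I/W$ with the $E$-predecessors of $i(V_\alpha)$. Then $e$ is injective, and for all $y,z\in V_\beta$ and $f\in F_\alpha$ we have
\begin{gather}
e(y)\mathrel E i(V_\alpha),\qquad y\in z\iff e(y)\mathrel E e(z),\qquad y\in C\iff e(y)\mathrel E i(C\cap V_\alpha),\label{eq:rel}\\
e(\langle y,z\rangle)=\langle e(y),e(z)\rangle,\qquad e(h(f)(y))=i(f)(e(y)).\label{eq:fun}
\end{gather}
Here and below, pairs of elements of $N$ and values of functions in $N$ are computed in $N$. Define the hull
\[H=\{i(g)(e(y)):g\text{ is a function with domain }V_\alpha\text{ and }y\in V_\beta\}.\]
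Taking $g$ to be constant or the identity shows that $H$ contains the ranges of $i$ and $e$.

\begin{claim}\label{claim:hull}
$\langle H;E\rangle$ is an elementary substructure of $\langle N;E\rangle$.
\end{claim}
\begin{proof}
By \eqref{eq:fun}, elements $i(g)(e(y))$ and $i(g')(e(y'))$ can both be represented using $\langle y,y'\rangle$: compose $g$ and $g'$ with the two coordinate projections, extended arbitrarily to $V_\alpha$. By induction, any $u_1,\dots,u_n\in H$ can be written as $u_k=i(g_k)(e(y))$ with a common $y$.

Suppose $N\models\exists v\,\varphi(v,u_1,\dots,u_n)$. By AC there is a function $g$ such that for all $x\in V_\alpha$,
\[\exists v\,\varphi(v,g_1(x),\dots,g_n(x))\implies\varphi(g(x),g_1(x),\dots,g_n(x)).\]
Applying $i$ to this statement and taking $x=e(y)$ shows that $i(g)(e(y))\in H$ is a witness in $N$. So the Tarski--Vaught test is met.
\end{proof}

Thus $i:V\to H$ is elementary, and \eqref{eq:rel} and \eqref{eq:fun} remain true in $H$. The next claim is the reason for our choice of $F_\alpha$.

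\begin{claim}\label{claim:end}
For $z\in V_\beta$, the $E$-predecessors of $e(z)$ in $H$ are exactly the $e(w)$ with $w\in z$.
\end{claim}
\begin{proof}
By \eqref{eq:rel}, it is enough to show that each $u\in H$ with $u\mathrel E e(z)$ lies in the range of $e$. Write $u=i(g)(e(y))$. Define $f$ on $V_\alpha$ by
\[f(\langle a,c\rangle)=g(a)\quad\text{if }g(a)\in c,\]
with value $\emptyset$ at all other arguments. An element of $c$ has smaller rank than $\langle a,c\rangle$, so $f\in F_\alpha$. The elementarity of $i$ and \eqref{eq:fun} give
\[u=i(f)(\langle e(y),e(z)\rangle)=e\big(h(f)(\langle y,z\rangle)\big).\qedhere\]
\end{proof}

\begin{claim}\label{claim:wf}
$E$ is well-founded on $H$.
\end{claim}
\begin{proof}
By Claim \ref{claim:end}, $e$ is an isomorphism of $\langle V_\beta;\in\rangle$ onto a part of $H$ closed under $E$-predecessors, so $e:V_\beta\to H$ preserves $\Delta_0$ formulas. In particular, $e(\omega)=i(\omega)$, and $e(n)=i(n)$ by induction on $n<\omega$. By Claim \ref{claim:end} again, $H$ has no natural numbers other than these.

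If $E$ is ill-founded on $H$, choose $u_n=i(g_n)(e(y_n))$ with $u_{n+1}\mathrel E u_n$ for all $n<\omega$. Let $\vec g=\langle g_n:n<\omega\rangle$ and $\vec y=\langle y_n:n<\omega\rangle$. Since $\beta$ has uncountable cofinality, $\vec y\in V_\beta$. In $H$, the objects $i(\vec g)$ and $e(\vec y)$ are $\omega$-sequences whose $n$th terms are $i(g_n)$ and $e(y_n)$. Applying the first to the second term by term inside $H$ produces a sequence in $H$ whose terms are exactly the $u_n$. Its range violates the Axiom of Foundation in $H$, a contradiction.
\end{proof}

The structure $\langle H;E\rangle$ is extensional, set-like, and well-founded, so it has a Mostowski collapse $\pi:H\to M$. Then $j=\pi\circ i:V\to M$ is elementary. By Claim \ref{claim:end} and $\in$-induction, $\pi(e(y))=y$ for every $y\in V_\beta$. Applying $\pi$ to \eqref{eq:rel} and \eqref{eq:fun} therefore gives
\[y\in j(V_\alpha),\qquad y\in C\iff y\in j(C\cap V_\alpha),\qquad h(f)(y)=j(f)(y)\]
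for all $y\in V_\beta$ and $f\in F_\alpha$. These are conclusions \eqref{item:subset}, \eqref{item:C}, and \eqref{item:h} of Lemma \ref{lem:main}. \qed

\end{document}
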